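# A nonlocal connection between linear and nonlinear oscillators: all isochronous complex oscillators with analytic kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all real-analytic kernels $f(Z,\bar Z)$, with $f(0)=0$, for which the nonlocal transformation $z=Ze^{\int f\,dt}$ turns the complex harmonic oscillator into an isochronous nonlinear oscillator. These are exactly the kernels for which the nonlocal connection can be realized by a local analytic change of variables. They form five families. Two of these are new: one depends on two arbitrary functions, and the other is an algebraic deformation of the complex modified Emden equation. We also solve the problem for a hierarchy of equations of arbitrarily high order.

## 1. Overview

### 1.1 Motivation

Mohanasubha, Sheeba, Chandrasekar, Senthilvelan and Lakshmanan [1] generate complex nonlinear oscillators from linear ones by transformations such as
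$$z=Z\exp\int_0^t f(Z,\bar Z)\,dt'. \tag{1}$$
They solve the resulting equations for two kernels, $f=\alpha+\beta|Z|^m$ (Type-I) and $f=\alpha+\beta Z^m$ (Type-II). Their main examples start from the harmonic oscillator. With its frequency scaled to one and $D=d/dt$, the equation $\ddot z+z=0$ becomes $(D+f)^2Z+Z=0$, that is,
$$\ddot Z+2f\dot Z+(f_Z\dot Z+f_{\bar Z}\dot{\bar Z})Z+(f^2+1)Z=0. \tag{2}$$

The transformation (1) exists for every $f$, so by itself it does not single out the integrable equations. We ask when $\int f\,dt$ is an analytic function of $Z$ and $\dot Z$ near the equilibrium. Equation (2) then has three independent analytic first integrals, the largest possible number. We show in Sec. 2 that this happens exactly when (2) is *isochronous*, meaning that all its small solutions have period $2\pi$.

### 1.2 Earlier work

The real transformation is due to Chandrasekar, Senthilvelan, Kundu and Lakshmanan [2]. For real $Z$, equation (2) is a Liénard equation, and its isochrony for odd $f$ goes back to Sabatini [3]; see also [4–6].

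With two degrees of freedom, homogeneous kernels were integrated in [7, 8]. Reference [8] treats a general common real kernel by a reduction to first order and leaves other nonlinearities as an open problem. Further isochronous coupled systems were constructed in [9, 10]. We know of no necessary and sufficient condition for (2).

### 1.3 Present work

We continue the numbering of [1].

**Theorem 1.** *Let $f$ be a complex-valued real-analytic function near $Z=0$, with $f(0)=0$. Equation (2) is isochronous if and only if $f$ is of one of the following types.*

- **Type-II.** *$f$ is an odd holomorphic function of $Z$.*
- **Type-III.** *$f=H(Z,\bar Z)$ is a real-valued homogeneous polynomial of odd degree.*
- **Type-IV.** *For $\beta\in\mathbb C$ and integers $p>q\ge1$ with $p+q$ odd,*
$$f=p\beta Z^p\bar Z^q-q\bar\beta Z^q\bar Z^p. \tag{3}$$
- **Type-V.** *For real analytic functions $\lambda$ (odd) and $\varphi$ (even), and real coordinates $h,s$,*
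$$f=\lambda(h)\,\frac{1+ih\varphi'(h)}{1-s\varphi'(h)},\qquad Z=e^{i\varphi(h)}(h+is). \tag{4}$$
- **Type-VI.** *For real $\mu,\nu$ and complex $\gamma\ne0$, with $\gamma Z=\xi+i\eta$,*
$$f=\mu\,\frac{\xi(1+2\eta^2)+i\eta}{\sqrt{1+\eta^2}}+\nu\,\frac{i\xi-\eta(1-2\xi^2)}{\sqrt{1-\xi^2}}. \tag{5}$$

Type-II is the complexification of Sabatini's case, and Type-III belongs to the homogeneous class of [7, 8]. Type-IV follows by applying the Bernoulli reduction of [1] to $Z^p\bar Z^q$. To our knowledge, Type-V with nonconstant $\varphi$, Type-VI and the completeness of the list are new.

The paper is arranged as follows. Sec. 2 derives the obstructions to isochrony. Secs. 3–5 show that the five types are isochronous, and Sec. 6 shows that there are no others. Sec. 7 treats higher orders.

## 2. General theory

### 2.1 Isochrony and local linearization

With $\Pi=\dot Z+fZ$, equation (2) reads
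$$\dot Z=\Pi-fZ,\qquad \dot\Pi=-Z-f\Pi, \tag{6}$$
and $(z,\dot z)=e^{\int_0^tf}(Z,\Pi)$. A small solution therefore has period $2\pi$ exactly when $\oint f\,dt=0$. Here and below, $\oint$ denotes the integral over $[0,2\pi]$.

If this holds for all small solutions, regard $G=\frac1{2\pi}\oint t f\,dt$ as a function of the initial point. It is analytic, and integration by parts gives $\dot G=f$.

Conversely, if $f=\dot G$ with $G(Z,\Pi)$ analytic, then $(Z,\Pi)\mapsto e^G(Z,\Pi)$ is a local change of variables that linearizes (6). The equation is then isochronous. Its first integrals are $|z|^2+|\dot z|^2$ and the real and imaginary parts of $z^2+\dot z^2$.

### 2.2 The period map

Put $x=Z$, $y=\bar Z$, $\theta_x=x\partial_x$ and $\theta_y=y\partial_y$. Encode the kernel in the vector field
$$F=f\theta_x+\bar f\theta_y=\sum_m V_m .$$
Here $V_m$ is $x^{m_1}y^{m_2}$ times a constant combination of $\theta_x,\theta_y$. We call $m$ its *weight* and $m_1+m_2$ its *degree*; both add under Lie brackets. We write $F_n$ for the part of degree $n$, and $O(n)$ for terms of degree at least $n$.

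Let $a(t)$ solve $\ddot a+a=0$, let $b=\bar a$, and replace $(x,y)$ by $(ax,by)$. By (1), the new variables move along $-F(t)$, where
$$F(t)=\sum_m a(t)^{m_1}b(t)^{m_2}V_m .$$
We use the same notation for other fields.

Isochrony means that the time-$2\pi$ map of this flow is the identity. Its Taylor coefficients are polynomials in the Fourier coefficients of $a$ and $b$. It is therefore also the identity when $a$ and $b$ are *independent* solutions of the linear equation.

We compare period maps through iterated integrals, as in the centre problem for Abel equations [11]. Suppose that $F$ and $F^0$ both have trivial period map and that $\Delta=F-F^0$ begins in degree $n$. Let $\Phi_t$ be the flow of $-F^0(t)$, and put $\mathcal E(t)=\Phi_t^*\Delta(t)$. The first two terms of the Magnus expansion [12] give
$$\oint\mathcal E\,dt=\frac12\oint\Big[\int_0^t\mathcal E\,dt',\,\mathcal E(t)\Big]dt+O(3n). \tag{7}$$

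First take $a=b=\sin t$, and let $F^0$ be the part of $F$ of odd degree. Since $F^0(-t)=-F^0(t)$, its flow is even in $t$ and hence periodic. If $F$ had an even part, (7) would give $\Delta_n\oint\sin^nt\,dt=0$ with $n$ even, which is impossible. So **every isochronous kernel is odd**, and $\oint F(t)\,dt=0$.

Now define
$$\mathcal B(U,W)=\oint\Big[\int_0^tU(t')\,dt',\,W(t)\Big]dt,$$
and let $F_d$ be the lowest part of $F$. Taking $F^0=0$ in (7) gives
$$\mathcal B(F_d,F_d)=0. \tag{8}$$
If $F^0$ is isochronous and $n>d$, then $\mathcal E=\Delta(t)-[\int_0^tF_d\,dt',\Delta_n(t)]+O(d+n+1)$. The terms of degree $d+n$ in (7) then give
$$\mathcal B(F_d,\Delta_n)=0. \tag{9}$$

### 2.3 Algebraic form of the obstructions

The $r$th transvectant of two binary forms [13] is
$$(P_1,P_2)_r=\sum_{i=0}^r(-1)^i\binom ri\,\partial_x^{r-i}\partial_y^iP_1\;\partial_x^i\partial_y^{r-i}P_2 .$$
For monomials with exponents $m$ and $l$, it equals their product times $T_r(m,l)/(xy)^r$, where
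$$T_r(m,l)=\sum_{i=0}^r(-1)^i\binom ri(m_1)_{r-i}(m_2)_i(l_1)_i(l_2)_{r-i}$$
and $(\cdot)_i$ is the falling factorial. In particular $T_1=m_1l_2-m_2l_1$, and expansion gives
$$T_3\big((p,q),(kp,kq)\big)=2kpq(1-k)(p-q)\big((k+1)(p+q)-3\big). \tag{10}$$
For fields $U=\sum U_m$ and $W=\sum W_l$, split by weight, put
$$\{U,W\}_r=\sum T_r(m,l)[U_m,W_l].$$

**Lemma 1.** *Let $U,W$ be homogeneous of odd degrees $d,n$. If $\mathcal B(U,W)=0$ for all $a,b$, then $\{U,W\}_1=\{U,W\}_3=0$. The conclusion $\{U,W\}_3=0$ also holds if $\mathcal B(U,W)+\mathcal B(\tilde U,\tilde W)=0$ for all $a,b$, where $\tilde U,\tilde W$ have degrees $1$ and $d+n-1$.*

*Proof.* Let $S^d$ be the space of binary forms of degree $d$, evaluated at $(\cos t,\sin t)$. For $P_1\in S^d$ and $P_2\in S^n$ we have $P_1(t-\pi)=-P_1(t)$, so
$$\mathfrak b(P_1,P_2):=\oint P_2(t)\int_0^tP_1\,dt'\,dt=\frac12\oint\int_0^\pi P_1(t-s)P_2(t)\,ds\,dt .$$
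This form is invariant under rotations.

The transvectants give the Clebsch–Gordan decomposition $S^d\otimes S^n=\bigoplus_rS^{d+n-2r}$ under $SL_2(\mathbb C)$. On each summand, every rotation-invariant functional is a multiple of $\oint$. Hence
$$\mathfrak b(P_1,P_2)=\sum_r c_r\oint(P_1,P_2)_r\,dt .$$
The $r$th summand contains $(x_1y_2-y_1x_2)^rx_1^{d-r}x_2^{n-r}$, on which $\mathfrak b$ takes the value
$$\frac12\oint\int_0^\pi\sin^rs\,\cos^{d-r}(t-s)\cos^{n-r}t\,ds\,dt .$$
This is positive for odd $r$, because $d-r$ and $n-r$ are then even. So $c_r\ne0$ for odd $r\le\min(d,n)$.

Now let $(a,b)$ be the image of $(\cos t,\sin t)$ under an arbitrary element of $SL_2(\mathbb C)$. Then $\mathcal B(U,W)$ is a sum over $r$ of matrix coefficients of the representations $S^{d+n-2r}$. These representations are irreducible and pairwise inequivalent, so each term vanishes separately, and so does the corresponding transvectant. The extra term $\mathcal B(\tilde U,\tilde W)$ involves only $r=0,1$. ∎

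## 3. Nonlocal transformations of types II, III and IV

For Type-II, put $Z=Y\sin(t-t_0)$ with $t_0$ small and complex. The equation $\dot Y=-Yf(Y\sin(t-t_0))$ is holomorphic and invariant under reflection about $t_0$. Thus $Y(t_0+\pi)=Y(t_0-\pi)$, and $Y$ is periodic. These solutions fill an open set of small initial data, so analyticity gives isochrony.

For Type-III, with $d=\deg H$, the solution is
$$Z=z\Big(1+d\int_0^tH(z,\bar z)\,dt'\Big)^{-1/d}. \tag{11}$$
For Type-IV, including the case $q=0$, it is
$$Z=z\,\Lambda^{-p/(p^2-q^2)}\,\bar\Lambda^{\,q/(p^2-q^2)},\qquad \Lambda=1+(p^2-q^2)\beta\int_0^tz^p\bar z^q\,dt'. \tag{12}$$
Indeed, (12) gives $Z^p\bar Z^q=z^p\bar z^q/\Lambda$, and $D\log(z/Z)$ is then (3). The integrands in (11) and (12) contain only odd harmonics, so small solutions have period $2\pi$.

## 4. Nonlocal transformation of type-V

Write $Z=e^{i\varphi}\zeta$ and $\Pi=e^{i\varphi}\varpi$, with $\zeta=h+is$ and $k=\operatorname{Re}\varpi$. Put $J=1-s\varphi'$ and $d\tau=dt/J$. Then (6) becomes
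$$\zeta_\tau=J\varpi-\Gamma\zeta,\qquad \varpi_\tau=-J\zeta-\Gamma\varpi,\qquad \Gamma=Jf+i\varphi'h_\tau .$$
The real part of the first equation gives $h_\tau=k-h\lambda$, and hence $\Gamma=\lambda+ik\varphi'$. With $M=\zeta^2+\varpi^2$ we obtain the closed system
$$h_\tau=k-h\lambda,\qquad k_\tau=-h-k\lambda+\tfrac12\varphi'\operatorname{Im}M,\qquad M_\tau=-2(\lambda+ik\varphi')M. \tag{13}$$
Since $\lambda$ and $\varphi'$ are odd, (13) is invariant under $(h,k,M,\tau)\mapsto(-h,k,M,-\tau)$. Therefore $h$, as a function of $\tau$, is odd about each of its zeros.

For an open set of small solutions, $h$ has three consecutive simple zeros $t_0<t_1<t_2$ with $t_2-t_0$ close to $2\pi$. The form $f\,dt=\lambda(1+ih\varphi')\,d\tau$ is odd in $h$, so $\int_{t_0}^{t_2}f\,dt=0$.

Start the integral in (1) at $t_0$. Then $(z,\dot z)=(Z,\Pi)$ at both $t_0$ and $t_2$. The nonzero sinusoid $\operatorname{Re}(e^{-i\varphi(0)}z)$ vanishes at both times, which forces $t_2-t_0=2\pi$. These solutions therefore have period $2\pi$, and by analyticity so do all small solutions.

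## 5. Nonlocal transformation of type-VI

Rescale $Z$ so that $\gamma=1$. Write $f=f_++if_-$ and $\Pi=\Pi_++i\Pi_-$, and put
$$C=\sqrt{1+\eta^2},\qquad S=\sqrt{1-\xi^2},\qquad \psi_1=\eta/C,\qquad \psi_2=\xi/S .$$
From (5),
$$f_-=\mu\psi_1+\nu\psi_2,\qquad f_+-\xi\eta f_-=\mu\xi C-\nu\eta S .$$
From (6),
$$C(D+f_+)C=\eta\Pi_-+f_+-\xi\eta f_-,\qquad S(D+f_+)S=-\xi\Pi_++f_+-\xi\eta f_- .$$
Combining these with the equation for $\Pi$, we find that $\mathbf v=(C,S,\Pi_+,\Pi_-)^T$ satisfies
$$\dot{\mathbf v}=(-f_++\psi_1A_1+\psi_2A_2)\mathbf v, \tag{14}$$
where
$$A_1=\begin{pmatrix}0&-\nu&0&1\\-\nu&0&0&0\\0&0&0&\mu\\-1&0&-\mu&0\end{pmatrix},\qquad 
A_2=\begin{pmatrix}0&\mu&0&0\\\mu&0&-1&0\\0&-1&0&\nu\\0&0&-\nu&0\end{pmatrix}.$$
These matrices commute: both products equal $-\mu\nu$ times the identity.

At the equilibrium, $\mathbf v=\mathbf v_0=(1,1,0,0)^T$. The vectors $\mathbf v_0$, $A_1\mathbf v_0$, $A_2\mathbf v_0$ and $\mathbf e=(1,0,0,0)^T$ form a basis. Hence
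$$\mathbf v=\exp(-\Psi_0+\Psi_1A_1+\Psi_2A_2)(\mathbf v_0+I\mathbf e)$$
defines analytic functions $\Psi_0,\Psi_1,\Psi_2,I$ of $(Z,\Pi)$. In these variables (14) reads
$$\dot\Psi_0=f_+,\qquad\dot\Psi_1=\psi_1,\qquad\dot\Psi_2=\psi_2,\qquad\dot I=0 .$$
Thus $f=\dot G$ with $G=\Psi_0+i(\mu\Psi_1+\nu\Psi_2)$, and (2) is isochronous.

For example, let $\nu=0$ and $\kappa=\sqrt{1+\mu^2}$. The function $N=C+\mu\Pi_++i\kappa\Pi_-$ satisfies $\dot N=-(f_++i\kappa\psi_1)N$, so the linearizing variable is
$$z=Z\,|N|^{-1}e^{-i(\mu/\kappa)\arg N}.$$

Returning to general $\gamma$, put $\beta=\mu+i\nu\neq0$ and $x=\beta\gamma Z$, $y=\bar x$. Expanding (5) gives
$$f=x-\bar\sigma x^3+\sigma(3xy^2-2y^3)+O(5),\qquad \sigma=\frac1{8\bar\beta^2}. \tag{15}$$
Every $\sigma\ne0$ occurs. As $\sigma\to0$ we recover the complex modified Emden equation of [1], whose kernel is $f=x$.

## 6. Completeness of the list

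Let $F\neq0$ be isochronous. We first find $F_d$. We then compare $F$, degree by degree, with isochronous fields $F^0$ from the list.

### 6.1 The lowest part

Put $E=\theta_x+\theta_y$ and $R=\theta_x-\theta_y$. In this subsection and in (16), a prime denotes the action of $R$ on coefficients. Write $F_d=uE+vR$, with $u$ real and $v$ purely imaginary.

By (8) and Lemma 1, $\{F_d,F_d\}_1=0$. This is equivalent to $[F_d,F_d']=0$, that is,
$$vu''-v'u'=0,\qquad d\,(uv'-u'v)+vv''-v'^2=0 .$$
If $v=0$, then $F_d=HE$ with $H$ real.

Otherwise $u'/v$ and $(v'-d\,u)/v$ are killed by both $E$ and $R$, so they are constants $c_1$ and $c_2$. Then $v''=c_2v'+d\,c_1v$, and $v$ has at most two monomials. Since $v$ is imaginary and $d$ is odd, they are $x^py^q$ and $x^qy^p$ with $p>q\ge0$. Hence $c_2=0$ and $u=v'/d$. The lowest part of $f$ is then (3), with $q=0$ allowed.

### 6.2 Real lowest part

Let $F_d=HE$. Suppose that $F$ first differs from an isochronous $F^0$ in degree $n>d$, and write $\Delta_n=uE+vR$. We have
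$$[HE,\Delta_n]=\big((n-d)Hu-H'v\big)E+nHv\,R. \tag{16}$$
Put $w=v$ if $v\ne0$, and $w=u$ otherwise. By (9), Lemma 1 and (16),
$$(H,w)_1=(H,w)_3=0 .$$
The first relation is the vanishing of a Jacobian. It gives $w=cH^k$, with $k=n/d>1$ and $c\neq0$.

*Suppose that $H$ is not a power of a linear form.* In suitable complex linear coordinates, $H=x^p(y^q+\cdots)$ with $p,q\ge1$, where the dots are divisible by $x$. Also $p\ne q$, because $d$ is odd. By (10), the term of lowest order in $x$ in $(H,w)_3$ is nonzero, a contradiction. Taking $F^0=F_d$, we conclude that $F=F_d$, which is Type-III.

*Suppose that $H=\lambda_d\ell^d$, with $\ell=\operatorname{Re}(e^{-i\varphi_0}Z)$.* Take $F^0$ of Type-V, starting from $\lambda=\lambda_dh^d$ and $\varphi=\varphi_0$. The difference in degree $n$ can be removed in two steps.

1. The imaginary part of the difference of the kernels is a multiple of $\ell^n$. Adding $\epsilon h^{n-d}$ to $\varphi$ leaves lower degrees unchanged and changes this part by $\epsilon(n-d)\lambda_d\ell^n$. So we can arrange that $v=0$.
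2. The remaining difference is then a real multiple of $\ell^n$. We remove it by adding a multiple of $h^n$ to $\lambda$.

By induction, $f$ has the form (4) with formal series $\lambda$ and $\varphi$. To prove convergence, put $s=0$ in (4):
$$\frac{d\varphi}{dh}=\frac{\operatorname{Im}f(he^{i\varphi})}{h\operatorname{Re}f(he^{i\varphi})},\qquad \lambda=\operatorname{Re}f(he^{i\varphi}).$$
The numerator of the fraction is divisible by $h^{d+2}$. The denominator is $h^{d+1}$ times an analytic function that is nonzero at $(0,\varphi_0)$. So $\varphi$ solves a regular analytic ODE, both series converge, and $f$ is of Type-V.

### 6.3 Binomial lowest part

Now let the lowest part of $f$ be (3), with $q\ge0$. Put $X=(p^2-q^2)\beta x^py^q$, $Y=\bar X$, $\theta_X=X\partial_X$ and $\theta_Y=Y\partial_Y$. Then $F_d=X\theta_X+Y\theta_Y$.

Write $\Delta_n=u\theta_X+\bar u\theta_Y$. Here $u$ is a sum of monomials in $X,Y$ with rational exponents, of total degree $k=n/d>1$. Note that $k\ne2$, because $n$ is odd.

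Since $T_1$ is a determinant, it can be computed from the exponents of $X,Y$, up to a constant factor. The $\theta_X$ component of $\{F_d,\Delta_n\}_1=0$ is therefore
$$(X-Y)\,\theta_X\theta_Yu=X\,\theta_Yu .$$
Hence $\theta_Yu$ is a multiple of $(X-Y)Y^{k-1}$, and
$$u=\rho X^k+\sigma\big(kXY^{k-1}-(k-1)Y^k\big) \tag{17}$$
for constants $\rho,\sigma$. When $d\ge3$, the relation $\{F_d,\Delta_n\}_3=0$ gives further conditions.

*Case $q\ge1$.* The coefficient of $X^{k+1}$ in $\{F_d,\Delta_n\}_3$ is
$$T_3\big((p,q),(kp,kq)\big)\,(k-1)\,(\rho\,\theta_X-k\bar\sigma\,\theta_Y).$$
By (10), $\rho=\sigma=0$. Taking $F^0=F_d$, we conclude that $F=F_d$, which is Type-IV.

*Case $q=0$, $d\ge3$.* The coefficient of $X^kY\theta_Y$ is
$$(k-1)\bar\sigma\,\big[T_3((0,d),(n,0))+kT_3((d,0),(n-d,d))\big]=(k-1)\bar\sigma\,(d)_3\big[k(d)_3-(n)_3\big].$$
Since $k(d)_3=n(d-1)(d-2)<(n)_3$, we get $\sigma=0$. Thus the first deviation of $f$ from any odd holomorphic kernel with the same lowest part is itself holomorphic. By induction, $f$ is of Type-II.

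### 6.4 The complex modified Emden case

There remains the case $d=1$, $q=0$. After rescaling $Z$, we have $F_1=x\theta_x+y\theta_y$, so $X=x$, $Y=y$ and $k=n$ in (17). The third transvectant with $F_1$ vanishes identically, so we need the next order of (7).

Let $\Phi_t$ be the flow of $-F_1(t)$, and put $\mathcal L(U)=\oint\Phi_t^*U(t)\,dt$. For $U$ homogeneous of odd degree $n$,
$$\mathcal L(U)=-\mathcal B(F_1,U)+O(n+2).$$

**Lemma 2.** *If $n\ge3$ is odd and $\mathcal B(F_1,U)=0$ for all $a,b$, then $\mathcal L(U)=0$.*

*Proof.* By Lemma 1, $U$ has the form (17). The flow sends $(1/x,1/y)$ to
$$A=1/x+\int_0^ta\,dt',\qquad B=1/y+\int_0^tb\,dt'.$$
In the coordinates $(1/x,1/y)$, the first component of $\mathcal L(U)$ is, up to sign,
$$\rho\oint\dot A^nA^{1-n}\,dt+\sigma\oint\big(n\dot A\dot B^{n-1}B^{1-n}-(n-1)A\dot B^nB^{-n}\big)\,dt .$$
Since $\dot A^2$ is a polynomial in $A$ and $n$ is odd, the first integrand is a function of $A$ times $\dot A$. For small $x$, the function $A$ stays in a disc not containing zero, so the first integral vanishes.

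The second integrand is linear in $A$. For generic $b$, the function $A$ is a linear combination of $1$, $B$ and $\dot B$. For $A=1$ and $A=B$, the preceding argument applies to $B$. For $A=\dot B$, the integrand is $D(\dot B^nB^{1-n})$. The other component of $\mathcal L(U)$ is treated in the same way. ∎

If $F=F_1$, the kernel is of Type-II. Otherwise let $F_j$, with $j\ge3$, be the next nonzero part. We apply (7) in two ways:

- with $F^0=F_1$ and $n=j$, which gives $\mathcal L(\Delta)=\tfrac12\mathcal B(F_j,F_j)+O(2j+1)$;
- with an isochronous $F^0$ that first differs from $F$ in degree $n>j$, which gives $\mathcal L(\Delta)=\mathcal B(F_j,\Delta_n)+O(j+n+1)$.

In either case, induction on $i$ and Lemma 2 show that every $\Delta_i$ with $i<j+n-1$ has the form (17) and contributes nothing to $\mathcal L(\Delta)$. In degree $j+n$ we are left with
$$\mathcal B(F_1,\Delta_{j+n-1})+c\,\mathcal B(F_j,\Delta_n)=0,$$
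where $c=\frac12$ or $1$. The second part of Lemma 1 yields
$$\{F_j,F_j\}_3=0,\qquad \{F_j,\Delta_n\}_3=0. \tag{18}$$

Let $(\rho,\sigma)$ and $(\rho_1,\sigma_1)$ be the constants in (17) for $F_j$ and $\Delta_n$. The field $F_j$ has at most four weights, with the following components along $(\theta_x,\theta_y)$. The same table, with $n,\rho_1,\sigma_1$, describes $\Delta_n$.

| weight | $(j,0)$ | $(j-1,1)$ | $(1,j-1)$ | $(0,j)$ |
|---|---|---|---|---|
| components | $(\rho,\,-(j-1)\bar\sigma)$ | $(0,\,j\bar\sigma)$ | $(j\sigma,\,0)$ | $(-(j-1)\sigma,\,\bar\rho)$ |

*Case $\sigma=0$.* Here $\rho\ne0$, and we take $F^0$ of Type-II. At weight $(j,n)$ in $\{F_j,\Delta_n\}_3$, only the pair $(j,0),(0,n)$ contributes. It gives
$$(j)_3(n)_3\,j(n-1)\rho\sigma_1=0,$$
so $\sigma_1=0$. By induction, $f$ is of Type-II.

*Case $\sigma\ne0$, $j\ge5$.* At weight $(j+1,j-1)$ in $\{F_j,F_j\}_3$, only the pair $(j,0),(1,j-1)$ contributes. Its $\theta_y$ component is
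$$2(j)_3(j-1)_3\,j^2(j-1)|\sigma|^2\ne0 .$$
This contradicts (18).

*Case $\sigma\ne0$, $j=3$.* At weight $(3,n)$ the contributing pairs are $(3,0),(0,n)$ and $(2,1),(1,n-1)$. Their values of $T_3$ are $6n(n-1)(n-2)$ and $-6(n-1)(n-2)$. Computing the two brackets from the table, the two components of (18) become
$$\sigma_1\big((2n-3)\bar\sigma+3\rho\big)=0,\qquad \bar\sigma\big(n\bar\rho_1+3(n-2)\sigma_1\big)=0. \tag{19}$$
For $\{F_3,F_3\}_3$ each pair occurs twice, and (19) holds with $n=3$ and $(\rho_1,\sigma_1)=(\rho,\sigma)$. Hence $\rho=-\bar\sigma$.

By (15), some $F^0$ of Type-VI then agrees with $F$ through degree three. For $n\ge5$, (19) gives $(2n-6)\bar\sigma\sigma_1=0$, so $\sigma_1=0$ and then $\rho_1=0$. Thus $F=F^0$. This completes the proof of Theorem 1. ∎

### 6.5 Polynomial and real kernels

On a line $h=\text{const}$, the kernel (4) has a pole in $s$ unless $\lambda\varphi'=0$. The kernel (5) is never a nonzero polynomial. So the isochronous *polynomial* kernels are those of Types II–IV, together with the real odd polynomials in $\operatorname{Re}(e^{-i\varphi_0}Z)$.

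Similarly, a *real-valued* analytic kernel is isochronous exactly when it is homogeneous of odd degree or is an odd function of one real linear form. This decides which of the systems with a common kernel in [8] are isochronous, for two oscillators of equal frequency and $f(0)=0$.

## 7. Higher order ODEs

Let $L(D)=\prod_{i=1}^N(D^2+n_i^2)$, where the $n_i$ are distinct odd positive integers that include $1$ and $3$. The transformation (1) sends $L(D)z=0$ to the equation of order $2N$
$$L(D+f)Z=0. \tag{20}$$

**Theorem 2.** *Let $f$ be as in Theorem 1. All small solutions of (20) have period $2\pi$ if and only if $f=\beta Z^d$ with $d$ odd, or $f$ is of Type-III or Type-IV.*

*Proof.* Formulas (11) and (12) remain valid, and $z(t+\pi)=-z(t)$. So these kernels are isochronous.

Conversely, every solution of (2) solves (20), so $f$ is on the list of Theorem 1. It remains to show that $f$ is homogeneous. Suppose it is not, and let $F_d$ and $F_n$ be its two lowest nonzero parts.

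Then $[F_d,F_n]\ne0$. For Type-II this is immediate, and for Type-V it follows from (16). For Type-VI, the coefficient of $x^4$ in $[F_1,F_3]$ is $-2\bar\sigma(\theta_x+3\theta_y)$.

Take $a=b=\cos t+\epsilon\sin3t$ and $F^0=F_d$. The derivation of (9) applies unchanged and gives
$$K(\epsilon):=\oint a^n\int_0^ta^d\,dt'\,dt=0\quad\text{for all }\epsilon .$$
However, $i\cos^{i-1}t\,\sin3t$ is the derivative of $\cos^it-\frac{4i}{i+2}\cos^{i+2}t$ for every positive integer $i$. Therefore
$$\frac{dK}{d\epsilon}(0)=4\Big(\frac n{n+2}-\frac d{d+2}\Big)\oint\cos^{d+n+2}t\,dt\ne0,$$
a contradiction. ∎

## 8. Conclusion

We have found every analytic kernel, vanishing at the origin, for which the nonlocal connection with the complex harmonic oscillator is a local analytic linearization. Among the analytic kernels of [1] with $\alpha=0$, only the odd powers $\beta Z^m$ have this property. The full list contains four further types and all odd holomorphic functions. For the higher order equations (20), only the homogeneous kernels on the list remain isochronous.

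Our classification concerns isochrony, which differs from solvability by quadratures: the Type-I equations of [1] with even $m$ are solvable but not isochronous. We have not treated kernels that are singular at the origin, a purely imaginary $f(0)\neq0$, or higher order operators with general frequencies.
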